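\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Vol}{{\mathrm{Vol}}}
\newcommand{\Area}{{\mathrm{Area}}}
\newcommand{\lk}{{\mathrm{lk}}}

\begin{document}

\title{First Betti numbers and Simon's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agol and Liu that a finitely generated
group with first Betti number one has only finitely many knot groups as
quotients. Two elementary estimates of Betti numbers replace their theory of
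Dehn extensions and their analysis of cable pieces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of
Ian Agol and Yi Liu (\cite[Theorem 1.1]{AL}):

\begin{theorem}\label{main}
If $G$ is a finitely generated group and $b_1(G)=1$, then only finitely many
knot complements, up to homeomorphism, have a fundamental group which is a
quotient of $G$.
\end{theorem}

Here a \emph{knot complement} is $S^3$ with an open tubular neighborhood of a
knot removed. Taking $G$ to be a knot group, one recovers the conjecture of
Jonathan Simon (\cite[Problem 1.12(D)]{Ki}).

\begin{cor}
Only finitely many knot groups are quotients of a given knot group.
\end{cor}

Before \cite{AL}, the conjecture was known for fibered knots, by Daniel Silver
and Wilbur Whitten (\cite{SW}, see also \cite{Le}), and for $2$-bridge knots,
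by Michel Boileau, Steve Boyer, Alan Reid and Shicheng Wang (\cite{BBRW}). Maps
of nonzero degree were treated in \cite{BRW}. Since then, Daniel Groves,
Michael Hull and Hao Liang have developed a general theory of homomorphisms to
$3$-manifold groups (\cite{GHL}), and Pablo S\'anchez-Peralta has shown that
epimorphisms of knot groups do not increase the genus (\cite{SP}). The only
earlier proof of Theorem \ref{main} that we know is the original one. We use no
result from any of these papers.

Let us describe how our proof differs from the original. Represent an
epimorphism by a map from a fixed finite $2$-complex $K$ to the knot complement
$M$. As in \cite{AL}, one has to bound the JSJ pieces of $M$, and the crux is
to exclude a very deep tube $V$ about a closed geodesic or an exceptional
fiber. The map need not factor through the drilled manifold $N=M-\mathring V$
(cf.\ \cite[Example 2.2]{AL}). Agol and Liu therefore factor it through a
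singular space, a Dehn extension of $N$. They construct compact cores for the
covers of this space, bound its denominator, and analyze the cores over a cable
piece case by case (\cite[Sections 2, 3 and 7.2]{AL}). Two observations make
these steps unnecessary.

The first is that one does not need a factorization. We discard the $2$-cells
of $K$ lying over $V$, together with suitable edges. What is left maps to $N$
itself. It carries a subgroup with $b_1\leq1$ whose image generates $\pi_1(M)$
up to taking roots (Section \ref{Sec-drill}). A count of Euler characteristics
(Section \ref{Sec-subgroups}) rules out such a subgroup whenever $V$ lies in or
behind a hyperbolic piece (Section \ref{Sec-bounds}).

The second is that the remaining pieces need no drilling. The commutator
subgroup of $\pi_1(M)$ is an increasing union of finitely generated groups with
uniformly bounded $b_1$, so the same count of Euler characteristics bounds all
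these pieces at once (Section \ref{Sec-exposed}). A bound on the total number
of pieces comes out along the way, so acylindrical accessibility is not needed
either.

\medskip
{\bf Acknowledgement:} We keep the overall plan of \cite{AL} and several of its
ideas, all of which are proved here. These are the isoperimetric bound on
volume, which extends a theorem of Daryl Cooper (\cite{Co}); the comparison of
small cycles with large meridian disks, which goes back to Matthew White
(\cite{Wh}); the use of $\chi$ and $b_2$ to obstruct covers of a drilled
hyperbolic piece; and the removal of companions in Section \ref{Sec-slopes}.
Lemma \ref{matrix} is a shorter substitute for \cite[Lemma 3.4]{AL}. The choice
of $K$ refines a remark of Jack Button recorded in \cite{AL}. Sharing out
triangles among the vertices of a tree is an idea of Martin Dunwoody
(\cite{Du}; cf.\ \cite{DP} in connection with volume), and the vanishing of
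$H_2$ in Lemma \ref{exhaust} is classical (cf.\ \cite{Mi}).

\section{Knot complements and their pieces}\label{Sec-prelim}

In this section, we fix notation and state the standard results about pieces
that we use. Homology has rational coefficients unless others are shown.

\subsection{The complex $K$}
Let $G$ be as in Theorem \ref{main}, with $n$ generators. The exponent-sum
vectors of its relations span a subspace of $\QQ^n$ of dimension $n-1$. Keep
only $n-1$ relations with independent vectors, and triangulate the resulting
presentation complex. This gives a finite connected simplicial complex $K$, of
dimension at most $2$, such that $\pi_1(K)$ maps onto $G$ and
$$b_1(K)=1,\qquad \chi(K)=0,\qquad H_2(K)=0.$$
We fix $K$ from now on, and write $t$ for its number of triangles. A
\emph{target} is the complement $M$ of a nontrivial knot for which there is an
epimorphism $\phi:\pi_1(K)\twoheadrightarrow\pi_1(M)$. It suffices to show that
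there are finitely many targets.

\subsection{The JSJ decomposition}
Let $M$ be the complement of a nontrivial knot.

\begin{theorem}[{Cf.\ \cite[Proposition 2.4 and Theorem 4.18]{Bu}}]\label{JSJ}
Every JSJ torus $T$ of $M$, as well as $T=\partial M$, bounds a nontrivial knot
complement $E_T\subset M\subset S^3$, with meridian $\mu_T$ and longitude
$\lambda_T$. Every JSJ piece $Y$ has a parent torus $T_0$ and child tori
$T_1,\ldots,T_r$, where $E_{T_0}=Y\cup E_{T_1}\cup\cdots\cup E_{T_r}$.
Moreover, $Y$ is the complement of a link $L_Y=k_0\cup\cdots\cup k_r$ in $S^3$
such that:
\begin{enumerate}
\item the meridian and longitude of $k_0$ are $\mu_{T_0}$ and $\lambda_{T_0}$,
and for $i\geq1$ those of $k_i$ are $\lambda_{T_i}$ and $\mu_{T_i}$;
\item $k_1\cup\cdots\cup k_r$ is an unlink;
\item $L_Y$ is a hyperbolic link, a torus knot, a cable link, or a key-chain
link.
\end{enumerate}
\end{theorem}

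In the last three cases $Y$ is Seifert fibered, with the following data, where
$h$ is a regular fiber and $p,q$ are coprime. In the cable link, $k_0$ is the
$(p,q)$-torus knot, which is trivial if $|p|=1$.

\begin{center}\small
\begin{tabular}{llcc}
$L_Y$ & base orbifold & $|\lk(h,k_0)|$ & $|\lk(k_i,k_0)|$\\ \hline
$(p,q)$-torus knot, $|p|,q\geq2$ & disk, cone orders $|p|,q$ & $|p|q$ & \\
$(p,q)$-cable link, $q\geq2$ & annulus, cone order $q$ & $|p|q$ & $q$\\
key-chain link, $r\geq2$ & sphere with $r+1$ holes & $1$ & $1$
\end{tabular}
\end{center}

Each of these orbifolds has Euler characteristic at most $-1/6$.

\begin{definition}
A piece of $M$ is \emph{exposed} if it is Seifert fibered and no hyperbolic
piece separates it from $\partial M$.
\end{definition}

\subsection{Hyperbolic manifolds}
We use the following facts about orientable $3$-manifolds. In (H2)--(H5),
`hyperbolic' means that the interior has a complete hyperbolic metric of finite
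volume.
\begin{enumerate}
\item[(H1)] A compact connected irreducible manifold with nonempty boundary can
be cut along disjoint incompressible tori into pieces which are Seifert fibered
or have a complete hyperbolic metric on the interior (\cite{JS},
\cite[Theorem 2.3]{Th2}).
\item[(H2)] The complement of a simple closed geodesic in a hyperbolic manifold
is hyperbolic (\cite{Ko,Sa}).
\item[(H3)] For every $R$ there is an $\epsilon>0$ such that any primitive
closed geodesic of length less than $\epsilon$ in a hyperbolic manifold is the
core of an embedded tube of radius $R$ (\cite{BM}).
\item[(H4)] Given $v,\epsilon>0$, only finitely many hyperbolic manifolds have
volume at most $v$ and no closed geodesic shorter than $\epsilon$
(\cite[Sections 5.11, 5.12]{Th1}).
\item[(H5)] Given a boundary torus of a hyperbolic manifold and $\epsilon>0$,
all but finitely many Dehn fillings of that torus are hyperbolic and contain a
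closed geodesic shorter than $\epsilon$ (\cite[Section 5.8]{Th1}).
\end{enumerate}

\section{Subgroups with small first Betti number}\label{Sec-subgroups}

In this section, $N\subset S^3$ is a compact connected irreducible $3$-manifold
with nonempty boundary, cut into pieces along finitely many disjoint
incompressible tori. We prove the following.

\begin{prop}\label{avoid}
Let $Z$ be a piece with nonabelian fundamental group whose interior has a
complete hyperbolic metric, of finite or infinite volume. Suppose that some
component of $\partial Z$ is nonzero in $H_2(N)$. If $H\leq\pi_1(N)$ is
finitely generated and $b_1(H)\leq1$, then $H$ is cyclic or is conjugate into
the fundamental group of a component of $N-Z$.
\end{prop}

By Peter Scott's core theorem (\cite{Sc}), the cover of $N$ associated with a
nontrivial finitely generated subgroup $H$ contains a compact submanifold $C$
whose inclusion is a homotopy equivalence. The boundary of $C$ is nonempty and
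contains no sphere, so
\begin{equation}\label{chi}
\chi(H)=1-b_1(H)+b_2(H)=\tfrac12\chi(\partial C)\leq0.
\end{equation}
In particular $b_1(H)\geq1$. The group $\pi_1(N)$ acts on the tree dual to the
lifts of the tori, and we write $H_v$, $H_e$ for the stabilizers in $H$ of its
vertices and edges.

\begin{lemma}\label{Euler}
Let $H\leq\pi_1(N)$ be finitely generated, and let $S$ be a finite nonempty set
of vertices in distinct $H$-orbits. Then $H_v$ is finitely generated for
$v\in S$, and
$$\chi(H)\leq\sum_{v\in S}\chi(H_v).$$
\end{lemma}

\begin{proof}
The group $H$ acts cocompactly on a subtree containing $S$. So it is the
fundamental group of a finite graph of groups whose edge groups are subgroups
of $\ZZ^2$. Write finitely many generators of $H$ as words in the vertex groups
and stable letters, and replace each vertex group by the subgroup generated by
its letters and the adjacent edge groups. This does not shrink $H$, so by the
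normal form theorem it shrinks no vertex group. Thus the vertex groups are
finitely generated, and $\chi(H)=\sum\chi(H_w)-\sum\chi(H_e)$, summed over the
vertices and edges of the finite graph.

Assign to each vertex $w\notin S$ of this graph the first edge $e(w)$ of a
shortest path from $w$ to $S$. Distinct vertices get distinct edges. Every edge
has $\chi(H_e)\geq0$. Finally $\chi(H_w)\leq\chi(H_{e(w)})$, since either both
groups are trivial or \eqref{chi} applies to $H_w$. The inequality follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{avoid}]
We claim that $H_v$ is abelian for every vertex $v$ lying over $Z$. Otherwise,
by \eqref{chi} and Lemma \ref{Euler},
$$0\leq b_2(H)\leq\chi(H)\leq\chi(H_v)\leq0.$$
So the compact core of $\HH^3/H_v$ is bounded by tori. They are incompressible,
as $H_v$ is nonabelian, and hence they cut off rank-two cusps. Thus $\HH^3/H_v$
has finite volume and is a finite cover of $\mathring Z$, so
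$H_2(H_v)\to H_2(Z)$ is onto. Then $H_2(H_v)\to H_2(N)$ is nonzero, although it
factors through $H_2(H)=0$. This proves the claim.

Suppose $H$ is not cyclic. It is then nonabelian, being torsion-free with
$b_1\leq1$. It is not a nontrivial free product, as each factor would have
$b_1\geq1$. Hence all edges of a minimal $H$-invariant subtree have nontrivial
stabilizers in $H$. Suppose this subtree contains a vertex $v$ over $Z$. Since
$H\neq H_v$, minimality gives two edges at $v$. Their stabilizers are parabolic
subgroups of $H_v$ with different fixed points, contrary to the claim. So the
subtree has no vertex over $Z$, and $H$ preserves a component of the preimage
of $N-Z$.
\end{proof}

\section{Drilling a solid torus}\label{Sec-drill}

In this section, we prove our substitute for factorization through a Dehn
extension.

\begin{prop}\label{drill}
Let $f:K\to M$ be $\pi_1$-surjective, let $V\subset\mathring M$ be a solid
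torus, and let $N=M-\mathring V$. Suppose that, in some finite cell structure,
$K$ is the union of subcomplexes $A$ and $B$, where $A$ contains all vertices,
$f(A)\subset N$ and $f(B)\subset V$. Suppose also that
$$f_*:H_2(B,A\cap B)\to H_2(V,\partial V)$$
is zero. Then there is a finitely generated subgroup $H\leq\pi_1(N)$ with
$b_1(H)\leq1$, such that $\pi_1(M)$ is generated by finitely many elements each
having a positive power in the image of $H$.
\end{prop}

\begin{proof}
The edges outside $A$ span $H_1(K,A)$. Choose some which form a basis, and let
$A'$ be their union with $A$. By the exact sequence of the triple,
$H_1(K,A')=0$ and $H_2(K,A)\to H_2(K,A')$ is onto. Since $\pi_1(\partial V)$
maps onto $\pi_1(V)$, we may homotope $f|_B$ within $V$, rel $A\cap B$, so that
the chosen edges map to $\partial V$. By excision, the hypotheses now hold for
$A'$ in place of $A$. So we may assume that
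$$H_1(B,A\cap B)=H_1(K,A)=0.$$
Then $A$ is connected. Likewise, for every component $W$ of $B$, the complex
$\Gamma_W=W\cap A$ is connected and $H_1(\Gamma_W)\to H_1(W)$ is onto. Let $H$
be the image of $\pi_1(A)$ in $\pi_1(N)$.

By the Van Kampen theorem, $\pi_1(K)$ is generated by $\pi_1(A)$ and the groups
$\pi_1(W)$, based using paths in $A$. In $\pi_1(V)\cong\ZZ$, the image of
$\pi_1(\Gamma_W)$ has finite index in that of $\pi_1(W)$. This gives the
required generators of $\pi_1(M)$.

The kernel of $H_1(A)\to H_1(K)$ is spanned by the classes $\partial z$ with
$z\in H_2(W,\Gamma_W;\ZZ)$. Represent such a class by a loop in the connected
complex $\Gamma_W$. Since $f_*z=0$, the image of this loop is null-homologous
in the torus $\partial V$, hence null-homotopic there, hence trivial in $H$.
So the surjection $H_1(A)\to H_1(H)$ kills this kernel, and
$b_1(H)\leq b_1(K)=1$.
\end{proof}

\section{Straight maps}\label{Sec-straight}

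In this section, we straighten $K$ inside a given piece $Y$ of a target $M$.
Shrink the pieces slightly, so that they are disjoint and lie in $\mathring M$.
In the universal cover $\tilde M$, call the components of the preimage of $Y$
its \emph{copies}, and those of the preimage of $M-\mathring Y$ its
\emph{gaps}. Copies and gaps are simply connected, and they meet along planes
in the pattern of a tree.

If $Y$ is hyperbolic, let $d=3$ and regard $Y$ as a complete hyperbolic
manifold with its cusps cut off. If $Y$ is Seifert fibered, let $d=2$ and
regard the base orbifold in the same way, using a metric of finite area. Then
every copy $\tilde Y$ projects equivariantly onto $\HH^d$ minus disjoint open
horoballs, one for each boundary plane. The projection is a homeomorphism if
$d=3$ and a trivial $\RR$-bundle if $d=2$.

Map the vertices of the universal cover $\tilde K$ to $\partial\tilde M$,
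$\phi$-equivariantly, making the same choice for all pieces. Given a copy
$\tilde Y$, each vertex lies behind one of its boundary planes, and so
determines the center of a horoball. Thus the vertices of a simplex of
$\tilde K$ \emph{span} an ideal point, a geodesic, or an ideal triangle of
$\HH^d$. For all but finitely many copies, they span a point. Three points of a
tree have only one median, so a triangle of $\tilde K$ spans an ideal triangle
for at most one copy of one piece. Let $t_Y$ be the number of triangles of $K$
for whose lifts this piece is $Y$. Then
\begin{equation}\label{count}
\sum_Y t_Y\leq t.
\end{equation}

Up to the group action, only finitely many geodesics and ideal triangles are
spanned. We always take the horoballs so small that each of these meets only
the horoballs at its own vertices.

\begin{lemma}\label{straight}
For every such choice of horoballs, $\phi$ is induced by a piecewise smooth map
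$f:K\to M$ with the following property. For any simplex $\sigma$ of $\tilde K$
and any copy $\tilde Y$, the part of $\sigma$ mapped to $\tilde Y$ is empty if
$\sigma$ spans a point. Otherwise, viewed in $\HH^d$, it is:
\begin{enumerate}
\item an arc mapped homeomorphically onto the truncated geodesic, if $\sigma$
is an edge;
\item a rectangle joining two sides of $\sigma$ and collapsed onto the
truncated geodesic, if $\sigma$ is a triangle spanning a geodesic;
\item a hexagon joining the three sides of $\sigma$ and mapped homeomorphically
onto the truncated ideal triangle, in the remaining case.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the lift of $f$ on one simplex in each orbit. Send an edge along the
geodesic of the tree of copies and gaps. Let it cross each copy along a lift of
the truncated geodesic that it spans, and each gap arbitrarily. The sides of a
triangle $\sigma$ then trace out a tripod in the tree. A copy on a leg of the
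tripod is crossed by two sides over the same geodesic, and a copy at its center
is crossed by all three, over the sides of an ideal triangle. Join the
corresponding arcs of $\partial\sigma$ by disjoint rectangles and at most one
hexagon, and map these to $\HH^d$ as stated. The lifts to $\tilde Y$ chosen on
the arcs extend, because the fiber is a point or $\RR$. Each remaining region
of $\sigma$ is a disk whose boundary lies in one gap, and we map it into that
gap.
\end{proof}

We call such a map \emph{straight in $Y$}.

\section{Bounds for volumes and tubes}\label{Sec-bounds}

In this section, we bound the geometry of a piece $Y$ of a target $M$ when $Y$
is not exposed.

\subsection{The volume of a hyperbolic piece}

\begin{prop}\label{volume}
If $Y$ is hyperbolic, then its complete metric has volume at most $\pi t_Y$.
\end{prop}

\begin{proof}
Let $f$ be straight in $Y$. The set $X=f(K)\cap Y$ consists of $t_Y$ immersed
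truncated ideal triangles and finitely many geodesic arcs.

We first show that every component $U$ of $\mathring Y-X$ has abelian image in
$\pi_1(Y)$. Otherwise $U$ contains a genus-two handlebody $V$ with nonabelian
image. As $V$ lies in no ball, $N=M-\mathring V$ is irreducible. Decompose $N$
by (H1). The piece $Z$ containing $\partial V$ is not Seifert fibered, and
$\partial V$ is nonzero in $H_2(N)$. The image of $\pi_1(K)$ in $\pi_1(N)$ has
$b_1\leq1$ and maps onto $\pi_1(M)$. So by Proposition \ref{avoid}, the closure
$E$ of some component of $N-Z$ is $\pi_1$-surjective in $M$. Since tori
separate, $E$ meets $Z$ in a single torus $T$, and $M=E\cup_TE'$ with
$V\subset E'$. Let $P,Q,C$ be the images of $\pi_1(E),\pi_1(E'),\pi_1(T)$ in
$\pi_1(M)$. The Van Kampen theorem gives $\pi_1(M)=P*_CQ$, so $P\cap Q=C$. As
$P=\pi_1(M)$, the group $Q=C$ is abelian, contrary to the choice of $V$.

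An abelian subgroup of $\pi_1(Y)$ preserves a smooth vector field on $\HH^3$ of
norm at most $1$ and divergence $2$. If it is trivial or parabolic, take
$-y\,\partial_y$ in an upper half-space model with height $y$. Otherwise take
$\tanh\rho\,\partial_\rho$, where $\rho$ is the distance to its axis. Each $U$
therefore carries such a field. Applying the divergence theorem and summing
over $U$, we obtain
$$2\,\Vol(Y)\leq2\,\Area(X)+\Area(\partial Y)\leq2\pi t_Y+\Area(\partial Y).$$
Now let the horoballs shrink.
\end{proof}

\subsection{The radius of a tube}
A \emph{tube of radius $R$} is an embedded $R$-neighborhood of a simple closed
geodesic if $Y$ is hyperbolic. If $Y$ is Seifert fibered, it is the preimage of
an embedded disk or cone of radius $R$ about a point of the base. We measure
$R$ in the complete metric, and then take the horoballs small enough that the
tube lies in $\mathring Y$.

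\begin{prop}\label{tube}
If $Y$ is not exposed, then the radius of every tube in $Y$ satisfies
$$\cosh R-1\leq3^{t+2}\,t_Y.$$
\end{prop}

We need a fact from linear algebra. The \emph{weight} of an integer vector or
matrix is the sum of the absolute values of its entries.

\begin{lemma}\label{matrix}
Suppose the columns of an integer matrix have weight at most $2$, except for at
most $t$ columns of weight $3$. Then its rational kernel is spanned by integer
vectors with entries at most $3^{t+2}$ in absolute value.
\end{lemma}

\begin{proof}
The kernel is spanned by its nonzero vectors of minimal support. Let $z$ be one
of them. Delete the columns outside its support, and then redundant rows. We
get an $(n-1)\times n$ matrix of weight at most $2n+t$ whose kernel is spanned
by $z$, and now no entry of $z$ is zero. So every row has at least two nonzero
entries. A row of weight $2$ says that $z_i=\pm z_j$. Use it to eliminate
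$z_i$, and delete it. This lowers $n$ by $1$ and the weight by at least $2$, so
it preserves the above properties, as well as the set of values $|z_i|$. We may
thus assume that all rows have weight at least $3$. Then $3(n-1)\leq2n+t$, so
$n\leq t+3$ and the matrix has weight at most $3t+6$. By Cramer's rule, $z$ is
proportional to the vector of signed maximal minors. Each minor is bounded by
the product of the weights $w$ of the rows, and this is at most $3^{t+2}$
because $w\leq3^{w/3}$ for integers $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tube}]
Suppose a tube $V$ violates the inequality, and let $N=M-\mathring V$. Let $f$
be straight in $Y$, and put $A=f^{-1}(N)$, $B=f^{-1}(V)$. Decreasing $R$
slightly, we may assume that $\partial V$ is transverse to $f$ on each simplex.
Every lift of $V$ projects to a convex subset of $\HH^d$. So by Lemma
\ref{straight}, $B$ meets each triangle of $K$ in disjoint disks, and each disk
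meets each side in at most one arc. At most one disk in a triangle meets all
three sides, since such a disk cuts the triangle into regions meeting only two
sides each. Give $K$ a cell structure in which these arcs and disks are the
cells outside $A$. Applying Lemma \ref{matrix} to the relative boundary map, we
see that $H_2(B,A\cap B)$ is spanned by integral cycles $z$ with coefficients
at most $3^{t+2}$ in absolute value.

Let $(\rho,\theta)$ be polar coordinates about the axis of a lift of $V$ if
$d=3$, or about the center of its projection if $d=2$. The form
$\omega=\sinh\rho\,d\rho\wedge d\theta$ is smooth and closed on $\HH^d$, and
has norm $1$. It induces a closed form on $V$ which restricts to zero on
$\partial V$ and has integral $2\pi(\cosh R-1)$ over a meridian disk. Its
pullback to $K$ vanishes on the rectangles, and the hexagons have total area at
most $\pi t_Y$. So if $f_*z$ is $m$ times the class of the meridian disk, then
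$$2\pi|m|\,(\cosh R-1)=\Big|\int_zf^*\omega\Big|\leq3^{t+2}\,\pi t_Y,$$
which forces $m=0$. Proposition \ref{drill} now provides a finitely generated
$H\leq\pi_1(N)$ with $b_1(H)\leq1$, and nontrivial generators $g_1,\ldots,g_s$
of $\pi_1(M)$ having positive powers in the image $\bar H$ of $H$. These powers
are nontrivial, since $\pi_1(M)$ is torsion-free.

As $Y$ is not exposed, some hyperbolic piece $Z_0$ either equals $Y$ or
separates it from $\partial M$. The manifold $N$ is irreducible, as $V$ lies in
no ball. Cut it along the JSJ tori of $M$. The piece $Z=Z_0\cap N$ is
hyperbolic, by (H2) in the case $Z_0=Y$. The parent torus of $Z_0$ separates
$\partial V$ from $\partial M$, so it is nonzero in $H_2(N)$. By Proposition
\ref{avoid}, $\bar H$ is cyclic or preserves a gap of $Z_0$.

A nontrivial element of $\pi_1(M)$ preserves at most one gap of $Z_0$, for
otherwise it would preserve two horoballs of one copy. Hence commuting
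nontrivial elements preserve the same gaps. If $\bar H$ preserves a gap, then
so does each $g_i$, and so does $\pi_1(M)$. This is false, as $\pi_1(Z_0)$
preserves none of its horoballs. If $\bar H$ is cyclic, then the $g_i$ have a
common nontrivial power, which is central. Every gap has a nontrivial
stabilizer, so this element preserves all the gaps, again a contradiction.
\end{proof}

\section{A bound for exposed pieces}\label{Sec-exposed}

In this section, we bound the exposed pieces using the infinite cyclic cover of
$K$.

\begin{prop}\label{exposed}
There is a constant $c$, depending only on $K$, such that every target has at
most $c$ exposed pieces, and their cone orders are at most $6c$.
\end{prop}

The constant comes from the following lemma.

\begin{lemma}\label{exhaust}
The infinite cyclic cover $K_\infty$ of $K$ is an increasing union of finite
connected subcomplexes $K_n$ with $b_1(K_n)\leq c+1$, for some $c$ independent
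of $n$.
\end{lemma}

\begin{proof}
Let $\tau$ generate the deck group. The chain groups of $K_\infty$ are free
over $\QQ[\tau^{\pm1}]$. A nonzero $2$-cycle, divided by the largest possible
power of $\tau-1$, would project to a nonzero $2$-cycle of $K$. As $H_2(K)=0$,
every subcomplex of $K_\infty$ has $H_2=0$.

Choose a finite connected subcomplex $K_0$ which maps onto $K$ and meets
$\tau K_0$, and let $K_n=\bigcup_{|i|\leq n}\tau^iK_0$. Each simplex of $K$ has
$2n+O(1)$ lifts in $K_n$. Since $\chi(K)=0$, the numbers
$\chi(K_n)=1-b_1(K_n)$ are bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exposed}]
Let $\psi:\pi_1(M)\to\ZZ$ be the abelianization. It kills every $\lambda_T$, so
on a piece $Y$ it equals $\pm\psi(\mu_{T_0})\,\lk(\,\cdot\,,k_0)$. All linking
numbers in the table of Section \ref{Sec-prelim} are nonzero. Working inward
from $\partial M$, we find that $\psi$ is nonzero on $\mu_{T_0}$, and hence on
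the regular fiber, in every exposed piece $Y$. So $F_Y=\pi_1(Y)\cap\ker\psi$
projects isomorphically onto a subgroup of finite index $j_Y$ in the
fundamental group of the base orbifold. As $F_Y$ is torsion-free, $j_Y$ is
divisible by each cone order. Moreover, $-\chi(F_Y)$ is an integer which is at
least $j_Y/6$.

Since $b_1(K)=1$, the epimorphism $\phi$ maps $\pi_1(K_\infty)$ onto
$\ker\psi$. For large $n$, the image $H$ of $\pi_1(K_n)$ therefore contains the
finitely generated groups $F_Y$ for all exposed $Y$. Then
$H\cap\pi_1(Y)=F_Y$, and Lemma \ref{Euler}, applied to the JSJ decomposition of
$M$, gives
$$\sum_{Y\text{ exposed}}-\chi(F_Y)\;\leq\;-\chi(H)\;\leq\;b_1(H)-1\;\leq\;c$$
whenever there is an exposed piece. Both bounds follow.
\end{proof}

\section{Choices of pieces and slopes}\label{Sec-slopes}

In this section, we collect the bounds and finish the proof of Theorem
\ref{main}.

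\begin{lemma}\label{pieces}
Every target has at most $t+c$ pieces. There are constants $q_0$ and
$\epsilon>0$, depending only on $K$, such that the cone orders of its Seifert
fibered pieces are at most $q_0$, and its hyperbolic pieces contain no closed
geodesic shorter than $\epsilon$.
\end{lemma}

\begin{proof}
A hyperbolic piece has $t_Y\geq1$ by Proposition \ref{volume}. So does an
unexposed Seifert fibered piece, by Proposition \ref{tube} applied to any tube.
With \eqref{count} and Proposition \ref{exposed}, this bounds the number of
pieces. Proposition \ref{tube} and (H3) provide $\epsilon$.

By Proposition \ref{exposed}, it remains to bound the order $q$ of a cone point
of an unexposed piece. The base is the double of a hyperbolic triangle with an
angle $\pi/q$, an ideal vertex, and no obtuse angle. The altitude from the cone
point, of length $a$, cuts off a right triangle with an ideal vertex and an
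angle $\alpha\leq\pi/q$. Hence $\cosh a=1/\sin\alpha\geq q/\pi$. There are
tubes of every radius less than $a$, so Proposition \ref{tube} gives
$q\leq\pi(1+3^{t+2}t)$.
\end{proof}

\begin{lemma}\label{links}
Up to homeomorphism, only finitely many links $L_Y$ arise from pieces of
targets.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 8]{AL}. Let $T$ be a child torus of a piece $Y$ of
a target $M$. Replace $E_T$ by a solid torus with meridian $\lambda_T$. This
turns $S^3$ into $S^3$, so it turns $M$ into a knot complement $M'$, and
abelianizing $\pi_1(E_T)$ gives an epimorphism $\pi_1(M)\to\pi_1(M')$. Suppose
the Dehn filling $Y(\lambda_T)$ is hyperbolic or is the complement of a
nontrivial torus knot. Then the remaining tori cut $M'$ into hyperbolic and
Seifert fibered manifolds with incompressible boundary. So $M'$ is a target,
and its JSJ tori are among these. Moreover, $Y(\lambda_T)$ is a piece of $M'$:
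a hyperbolic manifold is not part of a larger piece, and by the table in
Section \ref{Sec-prelim}, neither is a torus knot complement.

Now we apply Lemma \ref{pieces}. For a key-chain link, $r\leq t+c$. For a torus
knot, $|p|,q\leq q_0$. For a cable link, $q\leq q_0$, and either $|p|=1$ or
$Y(\lambda_{T_1})$ is the complement of the nontrivial $(p,q)$-torus knot, so
that $|p|\leq q_0$.

If $Y$ is hyperbolic, it lies in a finite list by Proposition \ref{volume} and
(H4). Fix $Y$ and the numbering of its boundary tori. Then $L_Y$ is determined
by its meridians $\mu_{T_0},\lambda_{T_1},\ldots,\lambda_{T_r}$. The filling
$Y(\mu_{T_0})$ is $S^3$ or an unlink complement, so it is not hyperbolic of
finite volume. If $Y(\lambda_{T_i})$ is hyperbolic, then it is a piece of a
target, so it has no closed geodesic shorter than $\epsilon$. By (H5), each of
these slopes lies in a finite set.
\end{proof}

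\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{pieces} and \ref{links}, every target is assembled from at most
$t+c$ complements of links taken from a finite list. There are finitely many
ways to pair off their boundary tori. By Theorem \ref{JSJ}, each gluing
exchanges meridian and longitude, which leaves at most four isotopy classes of
gluing maps. So there are finitely many targets. Every nontrivial knot
complement whose group is a quotient of $G$ is a target, and the theorem
follows.
\end{proof}

\section{Conclusion}

The bounds on the number of pieces, their volumes, their tube radii and their
cone orders are explicit in $t$ and $c$, both of which can be read off from
$K$. We have used (H4) and (H5) only qualitatively. In the direction of the
effective statement asked for in \cite[Section 10]{AL}, one may ask:

\begin{question}
How fast can the crossing number of the knot of a target grow, as a function of
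$t$ and $c$?
\end{question}

\begin{thebibliography}{BBRW}

\bibitem[AL]{AL} I. Agol and Y. Liu, \emph{Presentation length and Simon's
conjecture}, J. Amer. Math. Soc. \textbf{25} (2012), 151--187.

\bibitem[BBRW]{BBRW} M. Boileau, S. Boyer, A. W. Reid and S. Wang,
\emph{Simon's conjecture for two-bridge knots}, Comm. Anal. Geom. \textbf{18}
(2010), 121--143.

\bibitem[BRW]{BRW} M. Boileau, J. H. Rubinstein and S. Wang, \emph{Finiteness
of $3$-manifolds associated with non-zero degree mappings},
arXiv:math/0511541.

\bibitem[BM]{BM} R. Brooks and J. P. Matelski, \emph{Collars in Kleinian
groups}, Duke Math. J. \textbf{49} (1982), 163--182.

\bibitem[Bu]{Bu} R. Budney, \emph{JSJ-decompositions of knot and link
complements in $S^3$}, Enseign. Math. (2) \textbf{52} (2006), 319--359;
arXiv:math/0506523.

\bibitem[Co]{Co} D. Cooper, \emph{The volume of a closed hyperbolic
$3$-manifold is bounded by $\pi$ times the length of any presentation of its
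fundamental group}, Proc. Amer. Math. Soc. \textbf{127} (1999), 941--942.

\bibitem[DP]{DP} T. Delzant and L. Potyagailo, \emph{On the complexity and
volume of hyperbolic $3$-manifolds}, arXiv:0811.4274.

\bibitem[Du]{Du} M. J. Dunwoody, \emph{The accessibility of finitely presented
groups}, Invent. Math. \textbf{81} (1985), 449--457.

\bibitem[GHL]{GHL} D. Groves, M. Hull and H. Liang, \emph{Homomorphisms to
$3$-manifold groups}, arXiv:2103.06095.

\bibitem[JS]{JS} W. Jaco and P. B. Shalen, \emph{Seifert fibered spaces in
$3$-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem[Ki]{Ki} R. Kirby, \emph{Problems in low-dimensional topology},
Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 35--473.

\bibitem[Ko]{Ko} S. Kojima, \emph{Isometry transformations of hyperbolic
$3$-manifolds}, Topology Appl. \textbf{29} (1988), 297--307.

\bibitem[Le]{Le} C. J. Leininger, \emph{Simon's conjecture for fibered knots},
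arXiv:0907.3263.

\bibitem[Mi]{Mi} J. Milnor, \emph{Infinite cyclic coverings}, Conference on the
Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[Sa]{Sa} T. Sakai, \emph{Geodesic knots in a hyperbolic $3$-manifold},
Kobe J. Math. \textbf{8} (1991), 81--87.

\bibitem[SP]{SP} P. S\'anchez-Peralta, \emph{Simon's knot genus problem and
Lewin $3$-manifold groups}, arXiv:2603.26580.

\bibitem[Sc]{Sc} G. P. Scott, \emph{Compact submanifolds of $3$-manifolds},
J. London Math. Soc. (2) \textbf{7} (1973), 246--250.

\bibitem[SW]{SW} D. S. Silver and W. Whitten, \emph{Knot group epimorphisms},
J. Knot Theory Ramifications \textbf{15} (2006), 153--166.

\bibitem[Th1]{Th1} W. P. Thurston, \emph{The geometry and topology of
three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Th2]{Th2} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian
groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6}
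(1982), 357--381.

\bibitem[Wh]{Wh} M. E. White, \emph{A diameter bound for closed hyperbolic
$3$-manifolds}, preprint, 2001.

\end{thebibliography}
\end{document}
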